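\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf\large Global stability in a delayed reaction-diffusion-advection
population model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the global dynamics of the delayed logistic equation with diffusion and
advection in a heterogeneous environment, under Dirichlet or no-flux boundary
conditions. The equation is not order preserving and can have unbounded
solutions. We prove that the positive steady state $u^*$ is globally
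asymptotically stable whenever the delay $r$ satisfies $r\max u^*\le 7/10$. The
constant is the same for all bounded domains, dimensions, growth rates, and
diffusion and advection rates, and no such constant can exceed $\pi/2$. When the
parameter is close to the principal eigenvalue, we prove the analogue of
Wright's conjecture: the steady state is globally asymptotically stable if and
only if the delay does not exceed the first Hopf bifurcation value.
\end{abstract}

\section{Introduction}

The stability theory of the delayed logistic equation without diffusion is
complete. In Wright's form the equation reads
\begin{equation}\label{wright}
y'(t)=-\ell\,y(t-1)[1+y(t)],\qquad y>-1 .
\end{equation}
Wright \cite{Wright} showed that all solutions tend to zero if
$0<\ell\le3/2$, and conjectured that this remains true up to the Hopf
bifurcation value $\ell=\pi/2$. The conjecture was proved by van den Berg and
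Jaquette \cite{BJ}, building on \cite{BCKN}.

With diffusion, the corresponding model is
\begin{equation}\label{hutch}
u_t=d\Delta u+\la u(x,t)[1-u(x,t-\tau)],\qquad x\in\Om,\ t>0,
\end{equation}
and most of what is known about it is local. Green and Stech \cite{GS} studied
the local stability of the positive steady state under Dirichlet conditions.
Busenberg and Huang \cite{BH} found the Hopf bifurcation values when $\la$ is
slightly larger than the principal eigenvalue. Their method has since been
applied to many models, see \cite{CLW,CWZ,SRZ,SWS}.

The global problem is of a different nature. Wright's argument starts from an
upper bound for the solution, and diffusion destroys this bound, because the
population can move away from the places where it was dense one delay earlier.
Luckhaus \cite{Luck} proved boundedness on an interval, and in higher dimensions
for delays that are not too large. Friesecke \cite{F92} constructed
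exponentially growing solutions in dimensions $n\ge2$ for large delay and small
diffusion, and he proved convergence to equilibria for sufficiently small delay
\cite{F93}. The global dynamics of the one-dimensional Dirichlet problem were
also studied by Huang \cite{Huang}. For travelling fronts, Has\'{\i}k and
Trofimchuk \cite{HT} extended the $3/2$ theorem. We are not aware of an explicit
delay bound that gives convergence for \eqref{hutch} uniformly in the domain,
the dimension and the diffusion rate, nor of a global stability theorem that
reaches the Hopf bifurcation value of a nonconstant steady state.

We address both questions for the model of Chen, Lou and Wei \cite{CLW},
\begin{equation}\label{model}
u_t=\nabla\cdot[d\nabla u-au\nabla m]+u(x,t)[m(x)-u(x,t-r)],
\qquad x\in\Om,\ t>0,
\end{equation}
with either $u=0$ or $d\partial_nu-au\partial_nm=0$ on $\partial\Om$. Here
$\Om\subset\R^n$ is a bounded connected domain with smooth boundary, $d>0$,
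$a\in\R$, $r\ge0$, and the growth rate $m\in C^2(\overline\Om)$ may change sign.
Following \cite{BC,CLW}, put
\[
\alpha=a/d,\quad\la=1/d,\quad\tau=dr,\quad\rho=e^{\alpha m},\quad
\D v=\rho^{-1}\nabla\cdot(\rho\nabla v).
\]
If time is multiplied by $d$, the function $v=u/\rho$ satisfies
\begin{equation}\label{main}
\begin{cases}
v_t=\D v+\la v(x,t)[m(x)-\rho(x)v(x,t-\tau)],&x\in\Om,\ t>0,\\
v=0\quad(\text{respectively }\partial_nv=0),&x\in\partial\Om,\ t>0.
\end{cases}
\end{equation}
This problem has at most one nonzero nonnegative steady state, which is then
positive in $\Om$ \cite{BC,CC}. We denote it by $v_\la$, so that
$u^*=\rho v_\la$ is the positive steady state of \eqref{model}. Our results are
the following.
\begin{enumerate}
\item[(i)] Whenever $u^*$ exists and $r\max u^*\le7/10$, it is globally
asymptotically stable (Theorem \ref{A}). There is no condition on $n$, $\Om$,
$m$, $d$ or $a$. For \eqref{hutch} it suffices that $\la\tau\le7/10$.
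\item[(ii)] In each of the three regimes treated in \cite{CLW}, $v_\la$ is
globally asymptotically stable if and only if $\tau\le\tau_0(\la)$, where
$\tau_0(\la)$ is the first Hopf bifurcation value (Theorem \ref{B}). This makes
the local stability theorems of \cite{BH,CLW} global, and includes the critical
delay.
\end{enumerate}
The first result falls short of the natural conjecture, which is that $7/10$ can
be replaced by $\pi/2$. We do not prove that conjecture.

To prove (i), we test the equation with a concave function of an exponential
average of the \emph{future} of the solution. This is a nonlinear version of
the multipliers of absolute stability theory \cite{Popov,ZF}. The function is
chosen so that dispersal contributes a term of one sign, while the cubic delay
term is bounded below by a quadratic form at all amplitudes. No a priori bound
is needed. For (ii), we exploit the fast decay of all spatial modes but one, in
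the spirit of \cite{CHS,BH}, to compare \eqref{main} with \eqref{wright}. We then
use the computer-assisted theorem of \cite{BJ}, which is not needed for (i).

Section 2 contains the proof of (i) and Section 3 that of (ii). Section 4
discusses special cases and the role of the hypotheses. We write
$\langle f,g\rangle=\int_\Om\rho fg\,dx$, with norm $\|\cdot\|$, and
$\|\cdot\|_\infty$ for the maximum norm. With its boundary condition, $\D$ is
self-adjoint for this product. Let $X=C_0(\overline\Om)$ in the Dirichlet case
and $X=C(\overline\Om)$ in the no-flux case. Every initial function in
$C([-\tau,0],X)$ determines a global solution by the method of steps \cite{Wu}.
A \emph{positive solution} is one with nonnegative initial function and
$v(\cdot,0)\not\equiv0$. For $t>\tau$ it is classical up to the boundary and
positive in $\Om$. We call $v_\la$ \emph{globally asymptotically stable} if it is
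locally asymptotically stable in $C([-\tau,0],X)$ and every positive solution
converges to it uniformly on $\overline\Om$.

\section{Global stability for arbitrary dispersal rates}

In this section $n\ge1$ is arbitrary and we assume only that $v_\la$ exists.
Define
\[
\Phi(p)=1-\frac1p+\frac78\,\frac{(p-1)_+^2}{p},\qquad p>0 .
\]
Then $\Phi(1)=0$ and $\Phi'(p)=p^{-2}+\frac78(1-p^{-2})_+$. Hence $\Phi'$ is
locally Lipschitz, and
\begin{equation}\label{Phi}
\Phi'(p)\ge\frac78,\qquad
-\frac{2\Phi'(p)}{p}\le\Phi''(p)\le0\quad(p\ne1).
\end{equation}
We begin with an inequality for functions of time alone.

\begin{lemma}\label{path}
Let $0\le\kappa\le7/5$ and $0\le b\le1/2$. Let $w:\R\to[0,\infty)$ be bounded,
measurable and equal to $1$ outside a bounded interval, and put
\[
p(t)=\int_0^\infty e^{-s}w(t+s)\,ds,\qquad q=w-p=-p'.
\]
Then
\begin{equation}\label{pathineq}
\int_\R\Big\{\Phi'(p)q^2+b\,\Phi(p)\,w(t)\,[w(t-\kappa)-1]\Big\}dt
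\ \ge\ \frac1{200}\int_\R q^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $p$ is bounded away from zero, equals $1$ for large $t$, and tends
to $1$ exponentially as $t\to-\infty$. Set
\[
z=p-1,\qquad f=w-1=z+q,\qquad y(t)=f(t-\kappa),\qquad g=q/p=-(\ln p)'.
\]
All four functions belong to $L^2(\R)$. Integrals below are over $\R$.

Since $w/p=1+g$ and $y\ge-1$, we have
\[
\Phi(p)wy=(f-g)y+\tfrac78z_+^2(1+g)y\ \ge\ (f-g)y-\tfrac78z_+^2(1+g).
\]
The term $z_+^2g$ is the time derivative of a function of $p$, so its integral
vanishes. Therefore
\begin{equation}\label{p1}
\int\Phi(p)wy\ \ge\ \int\big[(f-g)y-\tfrac78z^2\big].
\end{equation}
Next,
\begin{equation}\label{p2}
\Phi'(p)q^2=g^2+\tfrac78(q^2-g^2)_+\ \ge\ g^2+\tfrac78\,q(q-g).
\end{equation}
Indeed, $qg\ge g^2$ if $p\ge1$, and $q(q-g)\le0$ if $p<1$.

Let $I=\int[2\Phi'(p)q^2+\Phi(p)wy]$. We insert \eqref{p1} and \eqref{p2}, and
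eliminate $g$ by the inequality
$2g^2-g(y+\frac74q)\ge-\frac18(y+\frac74q)^2$. Since $\int zq=0$, we have
$\int y^2=\int f^2=\int(z^2+q^2)$, and so
\[
I\ \ge\ \int\Big[\tfrac74q^2+fy-\tfrac78z^2-\tfrac18\big(y+\tfrac74q\big)^2\Big]
=\int\Big[\tfrac{159}{128}q^2+fy-z^2-\tfrac7{16}yq\Big].
\]
The last expression is a quadratic form in $z$. For the unitary Fourier
transform,
\[
\hat q=-i\omega\hat z,\qquad\hat f=(1-i\omega)\hat z,\qquad
\hat y=e^{-i\kappa\omega}\hat f .
\]
Thus $fy$ has the symbol $(1+\omega^2)\cos\kappa\omega$, and $yq$ has the symbol
$\omega^2\cos\kappa\omega+\omega\sin\kappa\omega$. Plancherel's theorem gives
$I\ge\int H(\omega)|\hat q(\omega)|^2d\omega$, where
\[
H(\omega)=\frac{159}{128}+\frac9{16}\cos\kappa\omega
-\frac7{16}\,\frac{\sin\kappa\omega}{\omega}
-\frac{1-\cos\kappa\omega}{\omega^2}.
\]
Write $s=\kappa|\omega|/2$, $c=|\cos s|$ and $S=|\sin s|/s$, with $S=1$ if $s=0$.
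Then $S\le(2+c)/3$. For $s\le\pi/2$ this is the Cusa--Huygens inequality, and
for $s>\pi/2$ it follows from $S\le2/\pi$. As $\kappa\le7/5$,
\begin{align*}
H&\ge\frac{87}{128}+\frac98c^2-\frac{7\kappa}{16}Sc-\frac{\kappa^2}2S^2\\
&\ge\frac{87}{128}+\frac98c^2-\frac{49}{240}c(2+c)-\frac{49}{450}(2+c)^2\\
&\ge0.24-0.85\,c+0.81\,c^2\ \ge\ 0.24-\frac{0.85^2}{3.24}\ >\ \frac1{100}.
\end{align*}
Hence $I\ge\frac1{100}\int q^2$. The left side of \eqref{pathineq} equals
$bI+(1-2b)\int\Phi'(p)q^2$, and the lemma follows from \eqref{Phi}.
\end{proof}

Now assume that $\la\tau\|\rho v_\la\|_\infty\le7/10$, and let $v$ be a positive
solution of \eqref{main}. Put
\[
\gamma=2\la\|\rho v_\la\|_\infty,\qquad\kappa=\gamma\tau\le\frac75,\qquad
b(x)=\frac{\la\rho v_\la}{\gamma}\in\Big[0,\frac12\Big].
\]
We take $\gamma t$ as the new time variable and call it $t$ again. The quotient
$w=v/v_\la$ satisfies
\begin{equation}\label{weq}
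\rho v_\la^2\,w_t=\gamma^{-1}\nabla\cdot(\rho v_\la^2\nabla w)
-\rho v_\la^2\,b\,w\,[w(x,t-\kappa)-1].
\end{equation}
By parabolic regularity and Hopf's lemma, after a shift of time $w$ is positive
and $w$, $\nabla w$ are continuous on $\overline\Om\times[-\kappa,\infty)$. The
vector field $\rho v_\la^2\nabla w=\rho(v_\la\nabla v-v\nabla v_\la)$ is $C^1$ on
$\overline\Om$. Its normal component vanishes on $\partial\Om$ under either
boundary condition. Moreover,
\begin{equation}\label{sub}
v_t\le\gamma^{-1}(\D+\la m)v,\qquad
\gamma^{-1}(\D+\la m)v_\la=bv_\la\le\tfrac12v_\la ,
\end{equation}
so the linear comparison principle gives
\begin{equation}\label{growth}
w(x,t)\le C_0e^{t/2},\qquad t\ge-\kappa .
\end{equation}

For $T\ge1$, let $w_T=w$ when $-\kappa\le t\le T$ and $w_T=1$ otherwise. Define
\[
p_T(x,t)=\int_0^\infty e^{-s}w_T(x,t+s)\,ds,\qquad q_T=w_T-p_T .
\]

\begin{lemma}\label{energy}
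There is a constant $C$, depending on the solution but not on $T$, such that
\[
\int_0^T\|v_\la q_T(\cdot,t)\|^2dt\le C\qquad\text{for all }T\ge1 .
\]
\end{lemma}

\begin{proof}
Write $p=p_T$ and $q=q_T$. We have $p_t=p-w$ for $0\le t\le T$, and $p=1$ for
$t\ge T$. On $\overline\Om\times[-\kappa,0]$ the function $p$ lies between two
positive constants independent of $T$. The upper bound comes from
\eqref{growth}, and the lower bound from the positivity of $w$ on
$\overline\Om\times[-\kappa,1]$. For $t\le-\kappa$ we have
$p(x,t)-1=e^{t+\kappa}[p(x,-\kappa)-1]$. Consequently
\begin{equation}\label{past}
\int_{-\infty}^0\Phi'(p)q^2\,dt\le C\qquad\text{uniformly in $x$ and $T$}.
\end{equation}

We multiply \eqref{weq} by $\Phi(p)$ and integrate over $\Om\times(0,T)$. Let
$G(p)=\int_1^ps\Phi'(s)\,ds$. Using $p_t=-q$, $w=p+q$ and $p(x,T)=1$, we obtain,
for each $x\in\Om$,
\begin{equation}\label{time}
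\int_0^T\Phi(p)w_t\,dt
=\int_0^T\Phi'(p)q^2\,dt+\big[G(p)-\Phi(p)w\big]_{t=0}.
\end{equation}
The last term is bounded uniformly in $x$ and $T$.

For the dispersal term we integrate by parts in $x$, which produces no boundary
term. Since $\nabla w=\nabla p-\nabla p_t$ and $\nabla p(x,T)=0$,
\begin{equation}\label{space}
\begin{split}
\int_0^T\nabla\Phi(p)\cdot\nabla w\,dt
&=\int_0^T\Phi'(p)\Big(|\nabla p|^2-\tfrac12\partial_t|\nabla p|^2\Big)dt\\
&=\tfrac12\big[\Phi'(p)|\nabla p|^2\big]_{t=0}
+\int_0^T\Big(\Phi'(p)+\tfrac12\partial_t\Phi'(p)\Big)|\nabla p|^2dt .
\end{split}
\end{equation}
Because $w\ge0$, we have $p_t\le p$. Then \eqref{Phi} gives
$\partial_t\Phi'(p)\ge-2\Phi'(p)$ for almost every $t$. Hence \eqref{space} is
nonnegative, and together with \eqref{time} this yields
\[
\int_\Om\rho v_\la^2\int_0^T
\Big\{\Phi'(p)q^2+b\,\Phi(p)\,w_T\,[w_T(x,t-\kappa)-1]\Big\}dt\,dx\le C .
\]
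For $t>T$ the inner integrand is zero. For $t<0$ it equals $\Phi'(p)q^2$, since
$w_T(x,t-\kappa)=1$ there. By \eqref{past}, the same estimate therefore holds
with the inner integral extended over $\R$. It remains to apply Lemma
\ref{path} at each $x\in\Om$, with $b=b(x)$.
\end{proof}

This estimate gives boundedness and convergence at the same time.

\begin{theorem}\label{A}
Consider \eqref{model} in any dimension, with Dirichlet or no-flux boundary
condition, and assume that the positive steady state $u^*$ exists. If
\begin{equation}\label{cond}
r\max_{\overline\Om}u^*\le\frac7{10},\qquad\text{that is,}\qquad
\la\tau\|\rho v_\la\|_\infty\le\frac7{10},
\end{equation}
then $u^*$ is globally asymptotically stable.
\end{theorem}

\begin{proof}
Let $v$ be a positive solution, with the notation introduced above.

\emph{Boundedness.} For $t\in[T-1,T]$ we have $p_T(t)-1=\int_t^Tq_T\,ds$ and
$w-1=(p_T-1)+q_T$. Lemma \ref{energy} and the Cauchy--Schwarz inequality give
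\[
\int_{T-1}^T\|v(\cdot,t)-v_\la\|^2dt\le4C\qquad\text{for all }T\ge1 .
\]
Thus every interval $[T-1,T]$ contains a time at which
$\|v\|\le\|v_\la\|+2\sqrt C$. The semigroup generated by
$\gamma^{-1}(\D+\la m)$ maps $L^2$ to $L^\infty$, with bounded norm for times in
$[1,2]$. By \eqref{sub}, $\|v(\cdot,T+1)\|_\infty$ is bounded independently of
$T$.

\emph{Convergence.} As $T\to\infty$, $p_T$ converges pointwise to
$p=\int_0^\infty e^{-s}w(\cdot,t+s)\,ds$, and $p_t=p-w$. By Fatou's lemma,
\begin{equation}\label{fatou}
\int_0^\infty\|v-v_\la p\|^2dt=\int_0^\infty\|\partial_t(v_\la p)\|^2dt<\infty .
\end{equation}
Let $t_j\to\infty$. By parabolic estimates, a subsequence of $v(x,t_j+t)$
converges, uniformly in $x$ and locally uniformly in $t$, to a nonnegative
entire solution $\bar v$. By \eqref{fatou}, the translates of $v_\la p$ converge
to $\bar v$ in $L^2_{\rm loc}(\R,L^2(\Om))$, and their time derivatives converge
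to zero. Hence $\bar v$ is a steady state, so it is $0$ or $v_\la$. The
$\omega$-limit set is connected, and therefore $v\to0$ or $v\to v_\la$ in $X$.

We now return to the time variable of \eqref{main}. The principal eigenvalue
$\sigma$ of $\D+\la m$ is positive, because
$\langle(\D+\la m)v_\la,v_\la\rangle>0$. If $\psi>0$ is its eigenfunction, then
\begin{equation}\label{persist}
\frac d{dt}\langle v,\psi\rangle\ge
\big(\sigma-\la\|\rho v(\cdot,t-\tau)\|_\infty\big)\langle v,\psi\rangle .
\end{equation}
This excludes $v\to0$.

\emph{Local stability.} This step is classical, compare \cite{GS,Huang}. The
operator $\D+\la(m-\rho v_\la)$ is nonpositive, since it annihilates the positive
function $v_\la$. Let $\mu$ be an eigenvalue of the linearization at $v_\la$.
Taking the inner product of the eigenvalue equation with the conjugate
eigenfunction, we get
\[
\mu+A+Be^{-\mu\tau}=0,\qquad A\ge0,\qquad0<B\le\la\|\rho v_\la\|_\infty .
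\]
If $\Re\mu\ge0$, the imaginary part gives $\tau|\Im\mu|\le B\tau<\pi/2$. The left
side then has positive real part, which is impossible. The principle of
linearized stability \cite{Wu} completes the proof.
\end{proof}

\section{Global stability up to the Hopf bifurcation}

In this section $\Om$, $m$ and $\alpha$ are fixed, $1\le n\le3$, and one of the
three assumptions of \cite{CLW} holds:
\begin{enumerate}
\item[$\mathbf{(A_1)}$] the boundary condition is Dirichlet and $\max m>0$;
\item[$\mathbf{(A_2)}$] the boundary condition is no-flux, $\max m>0$ and
$\int_\Om\rho m\,dx<0$;
\item[$\mathbf{(A_3)}$] the boundary condition is no-flux and
$\int_\Om\rho m\,dx>0$.
\end{enumerate}
Let $\la_*$ be the positive principal eigenvalue of $-\D\phi=\la m\phi$ in the
first two cases, and let $\la_*=0$ in the third. The steady state $v_\la$ exists
for $\la>\la_*$. Put $L=\D+\la_*m$, choose $\phi>0$ with $L\phi=0$ and
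$\|\phi\|=1$, and set
\[
h=\langle m\phi,\phi\rangle,\qquad\beta=\langle\rho\phi^2,\phi\rangle,\qquad
\Pi f=\langle f,\phi\rangle\phi .
\]
We have $h>0$. In the first two cases this follows from
$\la_*h=\int_\Om\rho|\nabla\phi|^2dx$, and in the third $\phi$ is constant. Zero
is the largest eigenvalue of $L$, and it is simple. So there is $\nu>0$ with
\begin{equation}\label{gap}
-\langle Lf,f\rangle\ge\nu\|f-\Pi f\|^2,\qquad
\|e^{tL}-\Pi\|_{X\to X}\le Ce^{-\nu t}\quad(t\ge0).
\end{equation}
We shall use three published results.
\begin{enumerate}
\item[(F1)] \cite[Sections 2 and 4]{CLW} For small $\la-\la_*>0$ there is a first
Hopf bifurcation value $\tau_0(\la)$, and $(\la-\la_*)\tau_0(\la)\to\pi/(2h)$ as
$\la\downarrow\la_*$. The linearization of \eqref{main} at $v_\la$ has no
eigenvalue with positive real part if $\tau\le\tau_0(\la)$, and $v_\la$ is
unstable if $\tau>\tau_0(\la)$.
\item[(F2)] \cite{BJ} If $0<\ell\le\pi/2$, every solution $y>-1$ of
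\eqref{wright} tends to zero.
\item[(F3)] \cite{CM} The characteristic roots of \eqref{wright} at zero have
negative real parts if $0<\ell<\pi/2$. If $\ell=\pi/2$, the same holds except for
the simple roots $\pm i\pi/2$. The normal form on the center manifold is then
$\zeta'=\frac{i\pi}2\zeta+c_*\zeta|\zeta|^2+\cdots$ with $\Re c_*<0$.
\end{enumerate}

Let $\varepsilon=\la-\la_*$ and $\theta=\varepsilon\tau$. For $\tau>0$, the
function $V(x,s)=(\la/\varepsilon)v(x,\tau s)$ satisfies
\begin{equation}\label{V}
V_s=\tau LV+\theta V[m-\rho V(x,s-1)].
\end{equation}
The phase space is now $\C=C([-1,0],X)$, and the positive steady state is
$V^*_\la=(\la/\varepsilon)v_\la$. We first rule out growing solutions when $\tau$
is large and $\theta$ is of order one.

\begin{lemma}\label{bound}
Given $0<\theta_1\le\theta_2$, there exist $M$ and $\tau_1$ such that, for
$\theta\in[\theta_1,\theta_2]$ and $\tau\ge\tau_1$, every positive solution of
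\eqref{V} satisfies
\[
h\le\limsup_{s\to\infty}\|\rho V(\cdot,s)\|_\infty\le M .
\]
\end{lemma}

\begin{proof}
Let $N(s)=\|V(s)\|$, $U=V/N$ and $K=\theta_2\|m\|_\infty$. For $s>1$,
\begin{equation}\label{logN}
(\ln N)'=\tau\langle LU,U\rangle+\theta\langle mU,U\rangle
-\theta N(s-1)\int_\Om\rho^2U(s)^2U(s-1)\,dx .
\end{equation}
The first and third terms are nonpositive, and the second is at most $K$. Since
$c=\langle U,\phi\rangle\in[0,1]$, \eqref{gap} gives
\[
-\langle LU,U\rangle\ge\nu(1-c^2)\ge\nu(1-c)=\tfrac\nu2\|U-\phi\|^2 .
\]

Suppose that $N(s)>N(s-2)/2$ for some $s>3$. Integrating \eqref{logN} over
$[s-2,s]$, we see that each of the two nonpositive terms has integral at least
$-K_1$, where $K_1=2K+\ln2$. In particular,
$\int_{s-2}^s\|U-\phi\|^2\le2K_1/(\nu\tau)$. For numbers $U_0,U_1,\phi\ge0$ we
have
\[
U_0^2U_1\ge\tfrac18\phi^3-\tfrac12\phi\big[(U_0-\phi)^2+(U_1-\phi)^2\big],
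\]
because the right side is nonpositive unless $U_0,U_1\ge\phi/2$. Hence, for
$\tau$ large,
\[
\int_{s-1}^s\!\int_\Om\rho^2U(t)^2U(t-1)\,dx\,dt
\ge\frac\beta8-\frac{K_1\|\rho\phi\|_\infty}{\nu\tau}\ge\frac\beta{16}.
\]
Also $N\ge e^{-2K}N(s)$ on $[s-2,s]$. The bound on the third term of
\eqref{logN} now gives $N(s)\le N_0:=16K_1e^{2K}/(\theta_1\beta)$.

We have shown that $N(s)\le\max\{N_0,N(s-2)/2\}$ for all $s>3$, so
$\limsup N\le N_0$. The upper estimate follows from
$0\le V(s)\le e^Ke^{\tau L}V(s-1)$, since the operators $e^{\tau L}$ with
$\tau\ge1$ are uniformly bounded from $L^2$ to $L^\infty$.

Testing with $\phi$ shows that the principal eigenvalue of $\tau L+\theta m$ is
at least $\theta h$. If the lower estimate failed, the argument of
\eqref{persist} would make $V$ grow exponentially, a contradiction.
\end{proof}

The steady state $V^*_\la$ does not depend on the delay. Applying Lemma
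\ref{bound} with $\theta=1$ and $\tau=1/\varepsilon$, we find $M_0$ such that
\begin{equation}\label{M0}
h\le\|\rho V^*_\la\|_\infty\le M_0\qquad\text{for small }\varepsilon>0 .
\end{equation}
The equation $LV^*_\la=-\varepsilon V^*_\la(m-\rho V^*_\la)$ and \eqref{gap} show
that $V^*_\la-\Pi V^*_\la=O(\varepsilon)$ in $X$ and that
$\langle V^*_\la(m-\rho V^*_\la),\phi\rangle=0$. Consequently
\begin{equation}\label{Vlim}
V^*_\la\to V^*_\infty:=(h/\beta)\phi\quad\text{in $X$, as }\la\downarrow\la_* .
\end{equation}

For the next two lemmas, fix sequences such that
\begin{equation}\label{seq}
\la_k\downarrow\la_*,\qquad\tau_k\le\tau_0(\la_k),\qquad
\theta_k=(\la_k-\la_*)\tau_k\to\theta_\infty>0 .
\end{equation}
Then $\tau_k\to\infty$, and $\ell:=\theta_\infty h\le\pi/2$ by (F1). We write
$V_k^*=V^*_{\la_k}$.

Given $\xi\in\C$, define the \emph{limit solution} $V_\infty$ by $V_\infty=\xi$
on $[-1,0]$ and $V_\infty(s)=A(s)\phi$ for $s>0$, where
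\[
A'(s)=\theta_\infty A(s)\big[h-\langle\rho\phi V_\infty(s-1),\phi\rangle\big],
\qquad A(0)=\langle\xi(0),\phi\rangle .
\]
For $s>1$ this equation is
\begin{equation}\label{Aeq}
A'(s)=\theta_\infty A(s)[h-\beta A(s-1)],
\end{equation}
which becomes \eqref{wright} for $y=\beta A/h-1$.

\begin{lemma}\label{approx}
Let $R,S>0$. There is a constant $C$ with the following property. If $\xi$ is a
real or complex initial function of norm at most $R$, and $V_k$ is the
corresponding solution of \eqref{V} with parameters $(\tau_k,\theta_k)$, then
\[
\|V_k(s)-V_\infty(s)\|_\infty\le
C\big(e^{-\nu\tau_ks}+\tau_k^{-1}+|\theta_k-\theta_\infty|\big),
\qquad0<s\le S .
\]
\end{lemma}

\begin{proof}
The solution $V_k$ satisfies
\[
V_k(s)=e^{\tau_ksL}\xi(0)+\theta_k\int_0^se^{\tau_k(s-t)L}
\big\{V_k(t)[m-\rho V_k(t-1)]\big\}dt .
\]
The limit solution satisfies the same equation with the semigroup replaced by
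$\Pi$ and $\theta_k$ by $\theta_\infty$. Both equations are linear on each
interval $[j,j+1]$, and the semigroup is bounded. Hence both solutions are
bounded on $[-1,S]$ by a constant independent of $k$ and $\xi$. Subtracting and
using \eqref{gap}, we see that $\delta(s)=\|V_k(s)-V_\infty(s)\|_\infty$ obeys
\[
\delta(s)\le C\big(e^{-\nu\tau_ks}+\tau_k^{-1}+|\theta_k-\theta_\infty|\big)
+C\int_0^s\delta(t)\,dt .
\]
Gronwall's inequality gives the result.
\end{proof}

The linear decay rate may vanish along the sequence \eqref{seq}. We therefore
need the cubic terms to obtain a neighborhood of attraction of fixed size.

\begin{lemma}\label{local}
There is $\delta_0>0$ such that, for all large $k$, the steady state $V_k^*$ is
locally asymptotically stable and attracts every solution whose initial function
lies within distance $\delta_0$ of $V_k^*$ in $\C$.
\end{lemma}

\begin{proof}
For $k\le\infty$, let $F_k:\C\to\C$ be the map that sends $\xi$ to the segment of
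$V_k$ on $[1/2,3/2]$. By continuous dependence on bounded time intervals, it
suffices to prove the assertion for the iterates of $F_k$.

By the method of steps, each $F_k$ is holomorphic on the complexification of
$\C$ and bounded on bounded sets. By Lemma \ref{approx}, $F_k\to F_\infty$
uniformly on bounded sets. Cauchy's estimates and \eqref{Vlim} imply that the
Taylor coefficients of $F_k$ at $V_k^*$ converge in norm to those of $F_\infty$
at $V_\infty^*$, with uniform bounds on the remainders.

For finite $k$, the operator $DF_k(V_k^*)$ is compact. Its nonzero spectrum
consists of the numbers $e^{3\sigma/2}$, where $\sigma$ is an eigenvalue of the
linearization of \eqref{V} \cite{Wu}. Its spectral radius is thus at most $1$, by
(F1). The map $F_\infty$ takes values in the closed subspace
$\C_0=C([-1,0],\R)\phi$, and on $\C_0$ it is the time-$3/2$ map of \eqref{Aeq}.
So $DF_\infty(V^*_\infty)$ has the same nonzero eigenvalues, with the same
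multiplicities, as the linearization of that map.

If $\ell<\pi/2$, the spectral radius of $DF_\infty(V^*_\infty)$ is less than $1$.
In a suitable equivalent norm, the maps $F_k$ with $k$ large are then
contractions on balls of a fixed radius around $V_k^*$, and the lemma follows.

Let $\ell=\pi/2$. By (F3), $DF_\infty(V^*_\infty)$ has the simple eigenvalues
$e^{\pm3\pi i/4}$, and the rest of its spectrum lies in a disk of radius less
than $1$. The spectral projections converge as $k\to\infty$. We can therefore
choose convergent affine coordinates $(\zeta,\eta)\in\mathbb C\times\C_s$,
centered at $V_k^*$, in which the linear part of $F_k$ is
$(\mu_k\zeta,B_k\eta)$. Here $\C_s$ is the stable subspace for $k=\infty$. In a
suitable equivalent norm $|\cdot|_s$ on $\C_s$, we have for large $k$
\[
|\mu_k|\le1,\qquad\mu_k\to e^{3\pi i/4},\qquad|B_k|_s\le\varkappa<1 .
\]

We now perform the usual normal form transformations \cite{Kuz}. First subtract
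from $\eta$ a quadratic polynomial in $\zeta,\bar\zeta$, so as to remove the
terms $\zeta^i\bar\zeta^j$ with $i+j=2$ from the second component. This requires
inverting $\mu_k^i\bar\mu_k^j-B_k$. Then add to $\zeta$ terms of degree two and
three in $\zeta,\bar\zeta$, so as to remove from the first component all terms
$\zeta^i\bar\zeta^j$ with $2\le i+j\le3$ and $(i,j)\ne(2,1)$. This requires
dividing by $\mu_k^i\bar\mu_k^j-\mu_k$. All these inverses exist and converge,
because $\varkappa<1$ and $e^{3\pi i/4}$ is a primitive eighth root of unity. On a
neighborhood independent of $k$, the map becomes
\begin{align*}
\zeta_1&=\mu_k\zeta(1+c_k|\zeta|^2)
+O\big(|\zeta||\eta|_s+|\eta|_s^2+|\zeta|^4\big),\\
\eta_1&=B_k\eta+O\big(|\zeta||\eta|_s+|\eta|_s^2+|\zeta|^3\big),
\end{align*}
with uniform constants and $c_k\to c_\infty$. For $k=\infty$ the computation of
the cubic coefficient takes place in $\C_0$. Thus $c_\infty$ is the normal form
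coefficient of the time-$3/2$ map of Wright's equation, which is a positive
multiple of $c_*$. By (F3), there is $c>0$ with $\Re c_k\le-3c$ for large $k$.

It follows that, near the origin,
\begin{align*}
|\zeta_1|&\le|\zeta|-2c|\zeta|^3+C\big(|\zeta|+|\eta|_s\big)|\eta|_s,\\
|\eta_1|_s&\le\varkappa|\eta|_s+C\big(|\zeta|+|\eta|_s\big)|\eta|_s+C|\zeta|^3 .
\end{align*}
Put $E=|\zeta|+(c/C)|\eta|_s$. There is $E_0>0$, independent of $k$, such that
\[
E(\zeta_1,\eta_1)\le E(\zeta,\eta)-c|\zeta|^3-\frac{c(1-\varkappa)}{2C}|\eta|_s
\qquad\text{whenever }E(\zeta,\eta)\le E_0 .
\]
So the origin is stable and attracts the set $\{E\le E_0\}$. Since the changes of
variables converge, this set contains a ball of fixed radius around $V_k^*$.
\end{proof}

We can now identify the range of global stability exactly.

\begin{theorem}\label{B}
Assume $\mathbf{(A_1)}$, $\mathbf{(A_2)}$ or $\mathbf{(A_3)}$. There exists
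$\hat\la>\la_*$ such that, for $\la\in(\la_*,\hat\la]$, the positive steady state
$v_\la$ of \eqref{main} is globally asymptotically stable if and only if
$0\le\tau\le\tau_0(\la)$.
\end{theorem}

\begin{proof}
For $\tau>\tau_0(\la)$ the steady state is unstable by (F1). Suppose that the
other implication fails for every $\hat\la$. Then there are
$\la_k\downarrow\la_*$ and $\tau_k\le\tau_0(\la_k)$ for which $v_{\la_k}$ is not
globally asymptotically stable. We have
$\la_k\tau_k\|\rho v_{\la_k}\|_\infty=\theta_k\|\rho V_k^*\|_\infty$, so Theorem
\ref{A} and \eqref{M0} give $\theta_k>7/(10M_0)$. By (F1), $\theta_k$ is bounded
above. Passing to a subsequence, we may assume \eqref{seq}.

By Lemma \ref{local}, $V_k^*$ is locally asymptotically stable for large $k$.
Hence there is a positive solution $V_k$ of \eqref{V} that does not converge to
$V_k^*$. By Lemma \ref{bound} we can shift time in $V_k$ so that
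\[
\|\rho V_k(s)\|_\infty\le M+1\quad(s\ge-1),\qquad
\|\rho V_k(2)\|_\infty\ge h/2 .
\]
Let $A_k(s)\phi$ be the limit solution with the same initial segment as $V_k$.
The functions $A_k$ are nonnegative. On bounded intervals they are uniformly
bounded and uniformly Lipschitz. Along a subsequence they converge, locally
uniformly on $[0,\infty)$, to a function $A\ge0$ that solves \eqref{Aeq} for
$s>1$. By Lemma \ref{approx}, $V_k(s)\to A(s)\phi$ in $X$, locally uniformly for
$s>0$.

In particular $A(2)>0$, and so $A(s)>0$ for all $s\ge2$. As $\ell\le\pi/2$, (F2)
gives $A(s)\to h/\beta$. Choose $S\ge3$ such that $A(s)\phi$ is within
$\delta_0/2$ of $V_\infty^*$ for $s\in[S-1,S]$. For large $k$, \eqref{Vlim} shows
that the segment of $V_k$ on $[S-1,S]$ is within $\delta_0$ of $V_k^*$. Then
$V_k(s)\to V_k^*$ by Lemma \ref{local}, contrary to the choice of $V_k$.
\end{proof}

\section{Special cases and remarks}

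\subsection{Models without advection}

If $a=0$, the maximum principle gives $u^*\le\max m$, so condition \eqref{cond}
can be checked without computing the steady state. Equation \eqref{hutch} is the
case $m\equiv\la$, with $\la u$ as the unknown.

\begin{corollary}
Let $a=0$ and $r\max m\le7/10$. For every $d>0$ and every $\Om$, the positive
steady state of \eqref{model} is globally asymptotically stable whenever it
exists. In particular, this holds for \eqref{hutch}, with Dirichlet or Neumann
boundary condition, if $\la\tau\le7/10$.
\end{corollary}

Theorem \ref{B} applies to the Dirichlet problem for \eqref{hutch} as well. For
$n\le3$ and $\la$ slightly above the principal eigenvalue, the nonconstant steady
state attracts all positive solutions for every delay up to and including the
first bifurcation value of Busenberg and Huang.

\subsection{The hypotheses of Theorem \ref{A}}

The constant in \eqref{cond} cannot exceed $\pi/2$. Indeed, if $m$ is a positive
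constant and the boundary condition is no-flux, then $u^*=m$. The spatially
constant solutions reduce to \eqref{wright} with $\ell=rm$, and $u^*$ is unstable
for $rm>\pi/2$. Whether Theorem \ref{A} holds for $7/10<r\max u^*\le\pi/2$
remains open.

The gradient form of the advection is essential. It is what makes dispersal
symmetric, and hence what gives \eqref{space} its sign. To see this, let $\Om$ be
a disk with polar angle $\vartheta$, and consider
\[
u_t+\frac\pi r\,\partial_\vartheta u=d\Delta u+u[1-u(x,t-r)],\qquad
\partial_nu=0\ \text{ on }\partial\Om .
\]
Let $\nu_1$ be the eigenvalue of $-\Delta$ belonging to a Neumann eigenfunction
$\chi(|x|)e^{i\vartheta}$. The linearization at $u=1$ has the eigenvalue
$\sigma-i\pi/r$ whenever
\[
\sigma+d\nu_1=e^{-\sigma r}.
\]
If $d\nu_1<1$, this equation has a root $\sigma>0$ for every $r>0$. So no
positive constant can take the place of $7/10$ if general drifts are allowed.

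\end{document}
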